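\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\comm}[2]{N_{#1}[#2]}
\newcommand{\conn}{\text{Condition }\mathrm{(N)}}
\newcommand{\bs}{\backslash}
\newcommand{\hull}{\mathrm{hull}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Commensurators and anti-tori]{Commensurators of singular cyclic subgroups and anti-tori in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act geometrically on a product of two trees. Huang and Prytu{\l}a asked whether $G$ must be reducible if the commensurator of every singular cyclic subgroup is cocompact on its parallel set. This is a form of the Burnside problem for bireversible automata, and a weak form of Wise's question whether irreducible actions have anti-tori. We give a positive answer when the closures of both projections of $G$ are locally pro-$p$ for the same prime $p$. For one-vertex complete square complexes whose local actions are $p$--groups we answer Wise's question itself: every irreducible one has an anti-torus. No linearity or arithmeticity is assumed. The main tool is a Sylow theorem for commensurable tree lattices. Both questions remain open in general.
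\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection*{Background and motivation}
Let $G$ be a group acting properly, cocompactly and cellularly on a product $T_1\times T_2$ of locally finite trees. We call such an action \emph{geometric}. Passing to a subgroup of index at most two, we always assume that the factors are preserved. The group $G$ is \emph{reducible} if its projections to $\Aut(T_1)$ and $\Aut(T_2)$ are discrete, in which case it is virtually a product of two free groups. Irreducible groups include $S$--arithmetic lattices, the non-residually finite groups of Wise \cite{Wis96,Wis07}, and the simple groups of Burger and Mozes \cite{BM00}. This article is about whether irreducibility can always be detected by cyclic subgroups.

A $\mathbb Z$--subgroup $H\le G$ is \emph{singular} if it fixes a point in one of the trees. If $G$ is reducible, then the commensurator $\comm{G}{H}$ virtually contains a whole factor of $G$. Wise proved that his example is irreducible by exhibiting an \emph{anti-torus}, that is, a non-periodic flat plane spanned by a periodic horizontal line and a periodic vertical line. This led to the following question.

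\begin{ques}[Wise \cite{Wis07}]\label{ques:wise}
Does every irreducible complete square complex have an anti-torus in its universal cover?
\end{ques}

In their study of commensurators of abelian subgroups in $\mathrm{CAT}(0)$ groups, Huang and Prytu{\l}a proposed a variant.

\begin{ques}[{\cite[Question~9.7]{HP20}}]\label{ques:hp}
Assume that, whenever $H\le G$ is a singular $\mathbb Z$--subgroup, $\comm{G}{H}$ is cocompact on the parallel set of an axis of $H$. Must $G$ be reducible?
\end{ques}

The hypothesis says that the vertex stabilizers of $T_i$ act on $T_i$ as torsion groups, for $i=1,2$ (Lemma~\ref{lem:commensurator}). These stabilizers are finitely generated, so Question~\ref{ques:hp} is a problem of Burnside type. Under the correspondence between square complexes and automata \cite{GM05,BK22}, it is the two-sided version of the question whether a bireversible automaton can generate an infinite torsion group. Automata which are not reversible can do so \cite{Gri80}.

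The earlier results that we know of rely on algebraic structure or on the number of states. Anti-tori were found by Rattaggi in quaternion lattices \cite{Rat05}, and by Caprace and Vast in $S$--arithmetic lattices in products of rank one groups and in a further explicit class of lattices \cite{CV26}. Infinite torsion groups were excluded for invertible reversible automata with two states by Klimann \cite{Kli16}, for connected ones with three states by Klimann, Picantin and Savchuk \cite{KPS15}, and for connected ones with a prime number of states by Godin and Klimann \cite{GK18}.

We answer both questions when the local structure of the action involves a single prime. There is no restriction on the degrees of the trees, and $G$ need not be linear. We do not settle either question in full; the obstacle is described in Section~\ref{sec:examples}.

\subsection*{Commensurators and anti-tori}
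We say that $G$ has \emph{characteristic $p$} if, for $i=1,2$, the vertex stabilizers in the closure of the image of $G$ in $\Aut(T_i)$ are virtually pro-$p$. The name is suggested by lattices in algebraic groups over local fields of characteristic $p$.

There is a simple sufficient condition. The \emph{local action} at a vertex $v\in T_i$ is the permutation group induced by the stabilizer $G_v$ on the edges of $T_i$ at $v$. If the point stabilizers in all local actions are $p$--groups, then the fixator of an edge acts on every ball around that edge as a $p$--group, and so $G$ has characteristic $p$.

\begin{thm}[Theorem~\ref{thm:burnside} and Corollary~\ref{cor:hp}]\label{introthm:burnside}
Suppose $G$ acts geometrically on $T_1\times T_2$, is irreducible, and has characteristic $p$. Then for each $i$ there is an element of $G$ which fixes a vertex of $T_i$ and acts on $T_i$ with infinite order. In particular, Question~\ref{ques:hp} has a positive answer in characteristic $p$.
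\end{thm}

By a \emph{complete square complex} we mean a compact quotient of $T_1\times T_2$ by a group acting freely and preserving the factors.

\begin{thm}[Theorem~\ref{thm:antitorus}]\label{introthm:antitorus}
Let $X$ be a complete square complex with one vertex, both of whose local actions are $p$--groups. Then $\pi_1(X)$ is irreducible if and only if the universal cover of $X$ contains an anti-torus.
\end{thm}

The proof shows that the irreducibility of such a complex always has a solvable cause. There is a sub-action which is still irreducible, and whose vertex stabilizers act on $T_1$ as solvable groups (Proposition~\ref{prop:solvable}).

\subsection*{Applications to automaton groups}
A bireversible automaton defines a one-vertex complete square complex. We refer to the local actions of this complex as the local actions of the automaton.

\begin{cor}[Corollary~\ref{cor:automata}]\label{introcor:automata}
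If the local actions of a bireversible automaton are $p$--groups, then the group it generates is either finite, or contains an element of infinite order and has exponential growth. In particular, a bireversible automaton and its dual cannot both generate infinite $p$--groups.
\end{cor}

\subsection*{Comments on the proof}
The image $Q$ of $G$ in $\Aut(T_1)$ commensurates a uniform tree lattice $\Lambda$, and every torsion element of $Q$ lies in a lattice commensurable with $\Lambda$. For lattices built from $p$--groups in a suitable sense, the order of a torsion element is bounded in terms of the degrees and the number of orbits of vertices (Lemma~\ref{lem:height}). The difficulty is that the number of orbits depends on the element.

We remove this dependence by a Sylow theorem: up to conjugacy, any two such lattices lie in a third one (Theorem~\ref{thm:sylow}). Then the vertex stabilizers of $Q$ have finite exponent, and Zelmanov's solution of the restricted Burnside problem applies.

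The Sylow theorem is proved by passing to normalizers, as in Alperin's work on Sylow intersections \cite{Alp67} and in Newman's lemma \cite{New42}. Such arguments need a chain condition, whereas tree lattices can form infinite ascending chains \cite{BK90}. The main new step is to attach to each lattice a canonical overgroup, its \emph{hull}, which has locally finite vertex stabilizers and is eventually constant along the chains that occur (Proposition~\ref{prop:hull}). For Theorem~\ref{introthm:antitorus} we use the Sylow theorem twice, once on each tree.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes terminology for tree lattices. Hulls are constructed in Section~\ref{sec:hulls}, and the Sylow theorem is proved in Section~\ref{sec:sylow}. Sections~\ref{sec:burnside} and~\ref{sec:antitori} contain the proofs of Theorems~\ref{introthm:burnside} and~\ref{introthm:antitorus} respectively. Section~\ref{sec:examples} gives examples and discusses the remaining cases.

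\section{Background on tree lattices}
\label{sec:background}
Throughout, $p$ is a fixed prime. Trees are locally finite and are allowed to be finite. When a group acts on a single tree $T$, we assume that it preserves the bipartition of the vertices; this can be arranged by subdividing. An element is \emph{elliptic} if it fixes a vertex. Elements of finite order are elliptic. The vertex stabilizers $D_v$ of a subgroup $D\le\Aut(T)$ are residually finite and pairwise commensurable.

We use the following facts from \cite{Ser80,BK90}. If $M\le \Aut(T)$ is generated by elliptic elements, then $M\bs T$ is a tree, and the edges at the image of a vertex $v$ correspond to the $M_v$--orbits of edges at $v$. A \emph{lattice} is a subgroup of $\Aut(T)$ with finite vertex stabilizers and finitely many orbits of vertices. A lattice is finitely generated and virtually free, and its normalizer in $\Aut(T)$ is a lattice. If $U\le V$ are lattices, then $[V:U]$ is finite.

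For a lattice $U$ put
\[\sigma(U)=\sum_{v}\deg(v),\]
where $v$ runs over representatives of the $U$--orbits of vertices of $T$. If $U\le V$ then $\sigma(V)\le\sigma(U)$.

\begin{defn}
A \emph{commensurating group} is a subgroup $Q\le\Aut(T)$ together with a lattice $\Lambda\le Q$, given up to commensurability, which is commensurable with all of its $Q$--conjugates. The subgroups of $Q$ commensurable with $\Lambda$ are the \emph{lattices of $Q$}.

A subgroup of $Q$ is \emph{small} if its vertex stabilizers are locally finite. We say that $Q$ satisfies $\conn$ if $N_Q(D)$ is small for every small subgroup $D$ which contains a lattice of $Q$.
\end{defn}

If $G$ acts geometrically on $T_1\times T_2$, we write $Q_i$ for its image in $\Aut(T_i)$. Then $Q_1$ is a finitely generated commensurating group, with $\Lambda$ the image of $G_w$ for any vertex $w\in T_2$. The next lemma goes in the opposite direction.

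\begin{lem}\label{lem:fg}
Let $Q$ be a commensurating group, and let $W\le Q$ be a finitely generated subgroup containing a lattice $B$ of $Q$.
\begin{enumerate}
\item Each $W_v$ is finitely generated and has finitely many orbits on $W/B$. In particular, if $W$ is small then it is a lattice.
\item There is a group $\widetilde W$ acting geometrically on a product of trees $T\times T'$, whose image in $\Aut(T)$ is $W$, and in which the stabilizer of some vertex of $T'$ is $B$. The pointwise stabilizers in $B$ of the balls around this vertex are the pointwise stabilizers of an exhausting sequence of finite subsets of $W/B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a finite generating set of $W$. Let $Y$ be the simplicial graph with vertex set $W/B$ and edges $\{gB,gsB\}$, for $g\in W$ and $s\in S\setminus B$. It is connected, and it is locally finite because $B$ is commensurated. The action of $W$ on $T\times Y$ is proper and cocompact, since $B$ is a lattice. Hence $W_v$ acts properly and cocompactly on $Y$, which gives (1).

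For (2), let $T'$ be the universal cover of $Y$. Let $\widetilde W$ consist of the pairs $(g,\tilde g)$, where $g\in W$ and $\tilde g\in\Aut(T')$ lifts the action of $g$ on $Y$. The stabilizer of a vertex above the coset $B$ is a copy of $B$. An element of it fixes the $n$--ball in $T'$ pointwise if and only if it fixes the $n$--ball in $Y$ pointwise.
\end{proof}

\begin{lem}[cf.\ \cite{BM00}]\label{lem:reducible}
Let $G$ act geometrically on $T_1\times T_2$. If one of $Q_1,Q_2$ is a lattice, then $G$ is reducible.
\end{lem}

\begin{proof}
Say $Q_2$ is a lattice. Then the kernel of $G\to Q_2$ has finite index in $G_w$ for $w\in T_2$. Its image in $Q_1$ is therefore a normal lattice, and so $Q_1$ is a lattice.
\end{proof}

We will also need the solution of the restricted Burnside problem.

\begin{thm}[Zelmanov \cite{Zel90,Zel91}]\label{thm:zelmanov}
A residually finite group whose exponent is a prime power is locally finite.
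\end{thm}

\section{Layers and hulls}
\label{sec:hulls}
In this section $Q\le\Aut(T)$ is a commensurating group. For any group $E$ we write $\Phi(E)=E^p[E,E]$. Two subgroups \emph{have the same orbits} if this holds both on vertices and on edges.

\subsection{Layers}
\begin{defn}
A \emph{layer} is a non-trivial subgroup $M\le Q$ which is generated by elliptic elements and whose vertex stabilizers are elementary abelian $p$--groups. An \emph{enlargement} of $M$ is a subgroup $E$ with $M\le E\le Q$, such that $E$ has the same orbits as $M$ and $E_v$ centralizes $M_v$ for every vertex $v$.
\end{defn}

\begin{lem}\label{lem:layer}
Let $M$ be a layer.
\begin{enumerate}
\item The vertex stabilizers of any enlargement of $M$ are elementary abelian $p$--groups.
\item There is an enlargement $A(M)$ of $M$ which contains all the others.
\item If $M'\ge M$ is a layer with the same orbits as $M$, then $A(M')=A(M)$.
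\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E$ be an enlargement and let $e$ be an edge at $v$. Since $E$ and $M$ have the same orbits and preserve the bipartition, $E_v=M_vE_e$. The subgroup $M_v$ is central in $E_v$ and has exponent dividing $p$, so $\Phi(E_v)=\Phi(E_e)$. As $T$ is connected, $\Phi(E_v)$ does not depend on $v$. Thus it fixes every vertex and is trivial.

(2) Let $I$ be the group of elements of $N_Q(M)$ which preserve every $M$--orbit. An enlargement $E$ lies in $I$. Indeed, any $g\in E$ can be written as $mg_0$ with $m\in M$ and $g_0\in E_v$, and then $gM_vg^{-1}=M_{gv}$. For each $v$ the group $I/M\cong I_v/M_v$ acts on the abelian group $M_v$ by conjugation. Let $A(M)\le I$ be the intersection of the kernels of these actions. It is an enlargement, and it contains every enlargement.

(3) By (1), $A(M')$ is an enlargement of $M$, so $M'\le A(M')\le A(M)$. By (1) again, $A(M)$ is then an enlargement of $M'$.
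\end{proof}

\subsection{The height of a lattice}
For a lattice $U$, let $U^{(0)}$ be the subgroup generated by all $U_v$, and let $U^{(i+1)}$ be the subgroup generated by all $\Phi\bigl((U^{(i)})_v\bigr)$. These subgroups decrease with $i$, are generated by elliptic elements, and are normal in $U$. If $U\le V$ then $U^{(i)}\le V^{(i)}$.

The \emph{height} of $U$ is the least $r$ such that $U^{(r)}=1$, or $\infty$ if there is none. Height zero means that $U$ acts freely. If the height is $r<\infty$, then each $U_v$ has exponent dividing $p^r$ and derived length at most $r$. If moreover $r\ge1$, then $U^{(r-1)}$ is a layer, which we call the \emph{last layer} of $U$.

The use of a chief series in the next proof goes back to Higman's work on amalgams of $p$--groups \cite{Hig64}.

\begin{lem}\label{lem:height}
Suppose a lattice $U$ has a normal subgroup of $p$--power index which acts freely. Then the height of $U$ is at most $\sigma(U)$.
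\end{lem}

\begin{proof}
We use induction on $\sigma(U)$, and we may assume that $U$ does not act freely. Choose $N_0$ maximal among the normal subgroups of $p$--power index which act freely. Let $N/N_0$ be a central subgroup of order $p$ in $U/N_0$. Then $N$ does not act freely. The subgroup $M$ generated by the elliptic elements of $N$ is therefore a layer, normal in $U$, with $M_v=N_v$ of order at most $p$. Each $U_v$ embeds in $U/N_0$, so it centralizes $M_v$. Hence the kernel $K$ of the action of $U$ on the tree $M\bs T$ is an enlargement of $M$.

Let $\overline U=U/K$. This is a lattice in $\Aut(M\bs T)$. The group $N/M$ acts freely on $M\bs T$, so the image of $N$ is a normal subgroup of $p$--power index in $\overline U$ which acts freely. Some element of $M$ fixes a vertex and moves an edge at that vertex, so $\sigma(\overline U)<\sigma(U)$.

The image of $U^{(i)}$ lies in $\overline U^{(i)}$, and by induction we get $U^{(\sigma(U)-1)}\le K$. Lemma~\ref{lem:layer}(1) now gives $U^{(\sigma(U))}=1$.
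\end{proof}

\subsection{The hull of a lattice}
Let $U$ be a lattice of $Q$ of finite height $r\ge 1$, let $M$ be its last layer, and let $A=A(M)$. Then $U\le N_Q(A)$, and $N_Q(A)$ acts on the tree $A\bs T=M\bs T$. Write
\[\pi_A\colon N_Q(A)\to\Aut(A\bs T)\]
for this action, $Q_A$ for its image and $J_A$ for its kernel. If $M\le D\le N_Q(A)$ and $\bar v$ is the image of a vertex $v$, then the stabilizer of $\bar v$ in $D$ is $MD_v$. Therefore
\begin{equation}\label{eq:stabilizer}
\pi_A(D)_{\bar v}=\pi_A(D_v).
\end{equation}
It follows that $\pi_A(U)$ is a lattice, which makes $Q_A$ a commensurating group. It also follows that $\pi_A(U)^{(i)}=\pi_A(U^{(i)})$ for $i\le r-1$. Thus $\pi_A(U)$ has height at most $r-1$.

\begin{lem}\label{lem:quotient}
Suppose $Q$ satisfies $\conn$. Then a subgroup of $Q_A$ is small if and only if its preimage under $\pi_A$ is small. Moreover, $Q_A$ satisfies $\conn$.
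\end{lem}

\begin{proof}
We first show that $J_A$ is small. The group $U/M$ acts on $M\bs T$ cocompactly with finite stabilizers, so it is virtually free, and its subgroup $(U\cap J_A)/M$ is finite. Thus there is a subgroup $U_0$ of finite index in $U$ with $U_0\cap J_A=M$.

Let $F$ be a finite symmetric subset of $(J_A)_v$, and put
\[U_1=U_0\cap\bigcap_{a\in F}a^{-1}U_0a.\]
This is a lattice of $Q$. For $a\in F$ and $u\in U_1$ we have $aua^{-1}u^{-1}\in U_0\cap J_A\le A$. Hence $F$ normalizes $AU_1$.

Since $A=A_vM$ and $M\le U$, we have $(AU)_v=A_vU_v$. This group is locally finite by Lemma~\ref{lem:layer}(1). So $AU_1$ is small, and $\conn$ shows that $\langle F\rangle$ is finite. Thus $J_A$ is small.

The first assertion now follows from \eqref{eq:stabilizer}, because local finiteness is preserved by quotients and extensions. For the second, let $\overline D\le Q_A$ be small and contain a lattice of $Q_A$. Its preimage $D$ is small and contains a subgroup of finite index in $U$. The preimage of the normalizer of $\overline D$ lies in $N_Q(D)$, so it is small.
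\end{proof}

\begin{defn}
Let $Q$ satisfy $\conn$ and let $U$ be a lattice of $Q$ of finite height. We define the \emph{hull} of $U$ by induction on the height. If $U$ acts freely, put $\hull_Q(U)=U$. Otherwise let $M$ be the last layer of $U$, let $A=A(M)$, and put
\[\hull_Q(U)=\pi_A^{-1}\bigl(\hull_{Q_A}(\pi_A(U))\bigr).\]
\end{defn}

\begin{prop}\label{prop:hull}
Suppose $Q$ satisfies $\conn$.
\begin{enumerate}
\item For every lattice $U$ of $Q$ of finite height, $\hull_Q(U)$ is small, contains $U$, and is normalized by $N_Q(U)$.
\item If $U_1\le U_2\le\cdots$ are lattices of $Q$ of bounded height, then the sequence $\hull_Q(U_k)$ is eventually constant.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first two claims follow from Lemma~\ref{lem:quotient} by induction. The construction involves no choices, so $\hull_Q(gUg^{-1})=g\,\hull_Q(U)\,g^{-1}$ for $g\in Q$. This gives the third claim.

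(2) The height of $U_k$ is non-decreasing in $k$, so we may assume that it is a constant $r$. We use induction on $r$. If $r=0$, then $[U_k:U_1]$ is at most the number of $U_1$--orbits of vertices, and the chain itself is eventually constant.

Let $r\ge1$. The last layers $M_k=U_k^{(r-1)}$ increase with $k$ and are normalized by $U_1$. For each vertex $v$, the partition of the edges at $v$ into $(M_k)_v$--orbits becomes coarser as $k$ grows. There are finitely many $U_1$--orbits of vertices, so after discarding finitely many terms none of these partitions depends on $k$.

Then for $k\le l$ the map $M_k\bs T\to M_l\bs T$ is a covering map between trees, hence an isomorphism. So all $M_k$ have the same orbits. By Lemma~\ref{lem:layer}(3), the group $A=A(M_k)$ is independent of $k$. It remains to apply the inductive hypothesis to the chain $\pi_A(U_k)$ in $Q_A$.
\end{proof}

\section{A Sylow theorem for commensurable lattices}
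\label{sec:sylow}
\begin{defn}
A \emph{$p$--pair} $(Q,\Lambda)$ consists of a group $Q\le\Aut(T)$ and a lattice $\Lambda\le Q$ acting freely, such that:
\begin{enumerate}
\item the closure of $Q_v$ in $\Aut(T)$ is virtually pro-$p$;
\item for every finite $F\subset Q$, the subgroup $\Lambda_F=\Lambda\cap\bigcap_{g\in F}g\Lambda g^{-1}$ has finite $p$--power index in $\Lambda$.
\end{enumerate}
A subgroup of $Q$ is \emph{open} if it contains some $\Lambda_F$. A \emph{$p$--lattice} is an open lattice in which every open subgroup has $p$--power index.
\end{defn}

For the rest of this section $(Q,\Lambda)$ is a $p$--pair. Then $Q$ is a commensurating group and $\Lambda$ is a $p$--lattice. Conjugates and finite intersections of open subgroups are open. The word `open' does not refer to the topology of $\Aut(T)$.

\begin{lem}\label{lem:plattice}
The following hold.
\begin{enumerate}
\item An open subgroup of a $p$--lattice $V$ is a $p$--lattice and is subnormal in $V$.
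\item A $p$--lattice $V$ has height at most $\sigma(V)$.
\item Let $W$ be an open lattice and let $U\le W$ be a $p$--lattice. If $E\le W$ is a $p$--lattice or a finite $p$--group, then $\langle U,gEg^{-1}\rangle$ is a $p$--lattice for some $g\in W$.
\item Every lattice of $Q$, and every finite subgroup of $Q$, lies in an open lattice.
\end{enumerate}
\end{lem}

\begin{proof}
The normal core in $V$ of an open subgroup is open, so the quotient of $V$ by it is a finite $p$--group. This gives (1). Applied to $V\cap\Lambda$, together with Lemma~\ref{lem:height}, it gives (2).

For (3), let $U_0$ be the normal core of $U$ in $W$. It is a $p$--lattice, and hence so is the preimage of any $p$--subgroup of the finite group $W/U_0$. The images of $U$ and $E$ in $W/U_0$ are $p$--groups, so Sylow's theorem applies.

For (4), let $E$ be the given subgroup. Then $\Lambda$ has only finitely many $E$--conjugates. Their intersection $U_0$ is open and is normalized by $E$, and $EU_0$ is an open lattice.
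\end{proof}

This yields a criterion for $\conn$.

\begin{lem}\label{lem:criterion}
The following hold.
\begin{enumerate}
\item A torsion subgroup of $Q_v$ whose $p$--elements have bounded order is locally finite.
\item Suppose that, for every small subgroup $D$ containing a lattice of $Q$, all elliptic elements of $N_Q(D)$ have finite order. Then $Q$ satisfies $\conn$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a group has a subgroup of finite index which lies in a pro-$p$ group. That subgroup is residually finite of $p$--power exponent, so Theorem~\ref{thm:zelmanov} applies.

(2) Let $D$ be small and contain a lattice $B$ of $Q$. We may assume $B\le\Lambda$. Let $a\in N_Q(D)_v$ be a $p$--element. The group $D\langle a\rangle$ contains $D$ with finite index, so it is small. By Lemma~\ref{lem:fg}(1), $\langle B,a\rangle$ is a lattice, and it lies in an open lattice $W$.

By Lemma~\ref{lem:plattice}(3), a conjugate of $a$ lies in a $p$--lattice containing $W\cap\Lambda$, and hence containing $B$. This $p$--lattice has height at most $\sigma(B)$. So the order of $a$ divides $p^{\sigma(B)}$. By (1), $N_Q(D)_v$ is locally finite.
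\end{proof}

\begin{thm}\label{thm:sylow}
Let $(Q,\Lambda)$ be a $p$--pair satisfying $\conn$, and let $U,V$ be $p$--lattices. Then $\langle U,gVg^{-1}\rangle$ is a $p$--lattice for some $g\in Q$. If every open lattice is a $p$--lattice, then one can take $g=1$.
\end{thm}

\begin{proof}
Let $\Gamma=1$ if every open lattice is a $p$--lattice, and let $\Gamma=Q$ otherwise. For $p$--lattices $U,V$ write $U\sim V$ if some $\Gamma$--conjugates of $U$ and $V$ lie in a common $p$--lattice. We must show that this always holds.

Call a $p$--lattice \emph{good} if any two $p$--lattices containing it are related by $\sim$, and \emph{bad} otherwise. A $p$--lattice containing a good one is good. Since $U\cap V$ is a $p$--lattice, it suffices to show that there are no bad $p$--lattices. We make four observations.

\smallskip
(a) \emph{If two $p$--lattices lie in a common small subgroup, they are related by $\sim$.} They generate an open lattice by Lemma~\ref{lem:fg}(1). If $\Gamma=1$, this lattice is a $p$--lattice. If $\Gamma=Q$, we apply Lemma~\ref{lem:plattice}(3).

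\smallskip
(b) \emph{If $U\sim V\sim U'$ and $V$ is good, then $U\sim U'$.} Indeed, suitable $\Gamma$--conjugates of $U$ and $U'$ lie in $p$--lattices containing $V$, and these are related by $\sim$.

\smallskip
(c) \emph{The hull is eventually constant along any ascending chain of $p$--lattices.} If the chain starts at $U_1$, then all heights are at most $\sigma(U_1)$ by Lemma~\ref{lem:plattice}(2). So Proposition~\ref{prop:hull}(2) applies.

\smallskip
(d) \emph{Every $p$--lattice lies in a good one.} By (c), it lies in a $p$--lattice $U$ such that all $p$--lattices containing $U$ have the same hull as $U$. All of them then lie in the small group $\hull_Q(U)$, so $U$ is good by (a).

\smallskip
Now suppose that bad $p$--lattices exist. By (c), there is a bad $p$--lattice $U$ such that every bad $p$--lattice containing $U$ has the same hull as $U$. Put $R=N_Q(\hull_Q(U))$. This group is small by $\conn$.

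Choose $p$--lattices $V_1,V_2\ge U$ with $V_1\not\sim V_2$. By (d) we may enlarge them so that both are good. By Lemma~\ref{lem:plattice}(1), there is a finite chain of $p$--lattices from $U$ to $V_i$, each normal in the next. Let $W_i$ be its first good term. Then $W_i$ normalizes a bad $p$--lattice containing $U$, and so $W_i\le R$ by Proposition~\ref{prop:hull}(1).

By (a) we have $V_1\sim W_1\sim W_2\sim V_2$. Since $W_1$ and $W_2$ are good, (b) gives $V_1\sim V_2$, a contradiction.
\end{proof}

\section{Commensurators and the Burnside problem}
\label{sec:burnside}
\begin{thm}\label{thm:burnside}
Suppose $G$ acts geometrically on $T_1\times T_2$ and has characteristic $p$. If the stabilizer of a vertex of $T_1$ acts on $T_1$ as a torsion group, then $G$ is reducible.
\end{thm}

\begin{proof}
Vertex stabilizers are commensurable, so all vertex stabilizers of $Q_1$ are torsion.

We first reduce to the case where $G_v\cap G_w$ acts faithfully on $T_2$ for all vertices $v\in T_1$ and $w\in T_2$. Let $E$ be the normal subgroup of $G$ generated by the elements which act trivially on $T_2$ and fix a vertex of $T_1$. Then $G/E$ acts on the product of trees $(E\bs T_1)\times T_2$. The stabilizers of $\bar v$ and of $(\bar v,w)$ are the images of $G_v$ and of $G_v\cap G_w$ respectively. So this action is geometric and has the required faithfulness property.

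The action of $G_v$ on a ball around $\bar v$ factors through its action on the ball of the same radius around $v$, and the group $Q_2$ has not changed. Thus the new action satisfies the hypotheses of the theorem. By Lemma~\ref{lem:reducible}, it is enough to prove that it is reducible. This completes the reduction.

Fix $w\in T_2$, and let $\Lambda_0\le G_w$ be the pointwise stabilizer of the ball of radius $n$ around $w$. It is normal in $G_w$, and $G_w$ has finitely many orbits of vertices in $T_1$. So for large $n$ the group $\Lambda_0$ acts freely on $T_1$, and its closure in $\Aut(T_2)$ is pro-$p$. Let $\Lambda\cong\Lambda_0$ be its image in $Q=Q_1$. The intersection of $\Lambda_0$ with finitely many of its $G$--conjugates is the pointwise stabilizer in $\Lambda_0$ of a finite subset of $T_2$, so it has $p$--power index. Hence $(Q,\Lambda)$ is a $p$--pair. It satisfies $\conn$ by Lemma~\ref{lem:criterion}(2).

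Let $a\in Q_v$ be a $p$--element. By Lemma~\ref{lem:plattice}(4) and (3), $a$ lies in a $p$--lattice. By Theorem~\ref{thm:sylow}, a conjugate of $a$ lies in a $p$--lattice containing $\Lambda$. So the order of $a$ divides $p^{\sigma(\Lambda)}$, by Lemma~\ref{lem:plattice}(2).

Lemma~\ref{lem:criterion}(1) now shows that $Q$ is small. As $Q$ is finitely generated, it is a lattice by Lemma~\ref{lem:fg}(1), and $G$ is reducible.
\end{proof}

We now translate this into a statement about commensurators. The argument uses the rank one case of $\text{Condition }\mathrm{(C)}$, as discussed in \cite[Section~2]{HP20}.

\begin{lem}\label{lem:commensurator}
Let $G$ act geometrically on $T_1\times T_2$. Let $a\in G$ have infinite order and fix a vertex $v\in T_1$, and let $\ell\subset T_2$ be its axis. Then $\comm{G}{\langle a\rangle}$ is cocompact on the parallel set $T_1\times\ell$ if and only if $a$ acts on $T_1$ with finite order.
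\end{lem}

\begin{proof}
Put $N=\comm{G}{\langle a\rangle}$. If $a^k$ acts trivially on $T_1$ for some $k\geq 1$, then its minimal set is $T_1\times\ell$. The centralizer of an infinite order element is cocompact on its minimal set \cite[Theorem~3.1]{HP20}, so $N$ is cocompact.

Conversely, suppose $N$ is cocompact. Then it is finitely generated. Comparing translation lengths, we find $k\ge 1$ such that each generator conjugates $a^k$ to $a^{\pm k}$. Hence $a^k$ fixes the orbit $Nv$ pointwise. The tree $T_1$ is covered by balls of a fixed radius centered in $Nv$. These balls are $a^k$--invariant and have bounded cardinality, so $a^k$ acts on $T_1$ with finite order.
\end{proof}

\begin{cor}\label{cor:hp}
Suppose $G$ acts geometrically on a product of two infinite trees and has characteristic $p$. Then $G$ is reducible if and only if the commensurator of every singular $\mathbb Z$--subgroup is cocompact on the parallel set of its axis. It suffices to test the subgroups which fix a vertex of $T_1$.
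\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:commensurator} with Theorem~\ref{thm:burnside}.
\end{proof}

We recall the dictionary of \cite{GM05,BK22}. A bireversible automaton with state set $S$ and alphabet $\Sigma$ defines a one-vertex complete square complex. Let $G$ be its fundamental group. The tree $T_1$ is the Cayley graph of the free group on $\Sigma$, and the stabilizer of its base vertex $v$ is the free group on $S$. The group generated by the automaton is the restriction of $(Q_1)_v$ to the positive words. The dual automaton corresponds to exchanging the two trees.

This restriction is faithful. Indeed, the letters permute the finite set of words of any given length over $S^{\pm1}$. So the sections of such a word at arbitrary vertices of $T_1$ already occur at positive words. If all of them fix every letter, then the word acts trivially on $T_1$.

\begin{cor}\label{cor:automata}
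Suppose the group $G$ associated with a bireversible automaton has characteristic $p$. This holds if the local actions are $p$--groups, and in particular if the automaton and its dual both generate $p$--groups. Then the group generated by the automaton is either finite, or contains an element of infinite order and has exponential growth.
\end{cor}

\begin{proof}
If $(Q_1)_v$ is torsion, then it is finite by Theorem~\ref{thm:burnside}. A group generated by a bireversible automaton which contains an element of infinite order has exponential growth, by a theorem of Klimann \cite{Kli18}; see also \cite{FM21}.
\end{proof}

\section{Anti-tori}
\label{sec:antitori}
In this section $X$ is a complete square complex with one vertex, both of whose local actions are $p$--groups. Let $G=\pi_1(X)$ and $Q=Q_1$, and let $\Lambda\le Q$ be the image of $G_w$ for a vertex $w\in T_2$.

Let $\mathcal V$ be the vertex set of $T_1$ before subdivision. The group $\Lambda$ acts freely on $T_1$ and transitively on $\mathcal V$. The closure of $Q_v$, for $v\in\mathcal V$, and the closure of $G_w$ in $\Aut(T_2)$ are pro-$p$ groups. The intersection of $G_w$ with finitely many of its conjugates is the pointwise stabilizer in $G_w$ of a finite subset of $T_2$. Hence $(Q,\Lambda)$ is a $p$--pair.

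\begin{lem}\label{lem:covolume}
Every open lattice $W$ of $Q$ is a $p$--lattice.
\end{lem}

\begin{proof}
The subgroup $U=W\cap\Lambda$ is a $p$--lattice. It acts freely on $\mathcal V$, with $[\Lambda:U]=p^k$ orbits. Counting these orbits inside each $W$--orbit gives
\[p^k=[W:U]\sum_{v\in W\bs\mathcal V}\frac1{|W_v|}.\]
Each $W_v$ is a $p$--group, so the sum lies in $\mathbb Z[1/p]$. Hence $[W:U]$ is a power of $p$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:solvable}
If $G$ is irreducible, then there is a finitely generated subgroup $W\le Q$, containing a lattice of $Q$, such that some vertex stabilizer $W_v$ is infinite and solvable.
\end{prop}

\begin{proof}
Suppose $Q$ satisfies $\conn$. By Lemma~\ref{lem:covolume} and Theorem~\ref{thm:sylow}, any two $p$--lattices lie in a third. So the union of all $p$--lattices is a small normal subgroup of $Q$ containing $\Lambda$. By $\conn$, $Q$ is small. Then $Q$ is a lattice by Lemma~\ref{lem:fg}(1), contrary to irreducibility.

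Thus $\conn$ fails. By Lemma~\ref{lem:criterion}(2), there are a small subgroup $D$ containing a lattice $B$ of $Q$, a vertex $v$, and an element $a\in N_Q(D)_v$ of infinite order.

The group $D$ is a directed union of lattices containing $B$. Each of them lies in a $p$--lattice, by Lemma~\ref{lem:plattice}(4) and Lemma~\ref{lem:covolume}, and so has height at most $\sigma(B)$. Hence $D_v$ is solvable. Put $W=\langle B,a\rangle$. Then $\langle a\rangle\le W_v\le D_v\langle a\rangle$, so $W_v$ is infinite and solvable.
\end{proof}

The next lemma is known from the theory of isolators in solvable groups, cf.\ \cite{LR04}. We include its short proof.

\begin{lem}\label{lem:isolator}
Let $P$ be a finitely generated solvable group, and let $F\le P$ contain a positive power of every element of $P$. Then $F$ has finite index in $P$.
\end{lem}

\begin{proof}
We use induction on the derived length. Let $Z$ be the last non-trivial term of the derived series. By induction $ZF$ has finite index, so we may assume $P=ZF$. Then $Z\cap F$ is normal in $P$, and after factoring it out we have $P=Z\rtimes F$. Now $F$ is finitely generated of smaller derived length, and $Z$ is a torsion group which is finitely generated as an $F$--module.

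Let $z\in Z$ and $f\in F$. For some $n\ge1$ we have $zf^nz^{-1}\in F$, and projecting to $F$ gives $zf^nz^{-1}=f^n$. By induction, the centralizer of $z$ in $F$ has finite index. So $Z$ is a finitely generated abelian torsion group, and it is finite.
\end{proof}

A horizontal line $\ell_1\times\{w\}$ or a vertical line $\{v\}\times\ell_2$ is \emph{periodic} if its stabilizer in $G$ is cocompact on it. The plane $\ell_1\times\ell_2$ is an \emph{anti-torus} if it contains a periodic horizontal line and a periodic vertical line, but its own stabilizer is not cocompact on it.

\begin{thm}\label{thm:antitorus}
Let $X$ be a complete square complex with one vertex, both of whose local actions are $p$--groups. Then $G=\pi_1(X)$ is irreducible if and only if $T_1\times T_2$ contains an anti-torus.
\end{thm}

\begin{proof}
If $G$ is reducible, then periodic horizontal and vertical lines are translated by elements which act trivially on the other factor. So there is no anti-torus, as observed by Wise. For the converse, assume that there is no anti-torus.

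We claim that if $a\in G$ fixes a point of $T_1$ and $b\in G$ fixes a point of $T_2$, then some positive powers of $a$ and $b$ commute. We may assume that both are non-trivial. Let $\ell_2\subset T_2$ be the axis of $a$ and let $\ell_1\subset T_1$ be the axis of $b$. After passing to powers, $a$ fixes a vertex of $\ell_1$ and $b$ fixes a vertex of $\ell_2$. Since $\ell_1\times\ell_2$ is not an anti-torus, its stabilizer contains a non-trivial vertical translation and a non-trivial horizontal translation. As $G$ acts freely, these translations commute, and they have non-trivial powers in common with $a$ and $b$ respectively. This proves the claim.

Suppose that $G$ is irreducible. Take $W$ and $v$ from Proposition~\ref{prop:solvable}, and put $B=W\cap\Lambda$. Let $b\in B$. The elements of $W_v$ which commute with some positive power of $b$ form a subgroup $F$. By the claim, $F$ contains a positive power of every element of $W_v$. The group $W_v$ is finitely generated by Lemma~\ref{lem:fg}(1), so $F$ has finite index by Lemma~\ref{lem:isolator}.

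Thus $F$ is finitely generated, and some positive power of $b$ centralizes $F$. Moreover, $F$ has finitely many orbits on $W/B$, and all $B$--orbits on $W/B$ are finite. So a further power of $b$ fixes a point in every $F$--orbit, and hence acts trivially on $W/B$. We have shown that $B$ acts on $W/B$ as a torsion group.

Let $\widetilde W$ be the group given by Lemma~\ref{lem:fg}(2), acting on $T_1\times T'$. The pointwise stabilizer in $B$ of a finite subset of $W/B$ contains the intersection of $B$ with an open normal subgroup of $\Lambda$, so it has $p$--power index. Since also $W\le Q$, the group $\widetilde W$ has characteristic $p$.

The vertex stabilizer $B$ acts on $T'$ as a torsion group. By Theorem~\ref{thm:burnside}, with the two factors exchanged, $\widetilde W$ is reducible. Then $W_v$ is finite, a contradiction.
\end{proof}

\section{Examples, comments and questions}
\label{sec:examples}
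The complexes in Theorem~\ref{thm:antitorus} can be built from arbitrary functions, so no algebraic model for them is available in advance.

\begin{example}
Let $S=\bigsqcup_i S_i$ and $\Sigma=\bigsqcup_j\Sigma_j$ be finite disjoint unions of finite $p$--groups. For each pair $(i,j)$ make one of two choices.
\begin{enumerate}
\item Choose any function $f\colon S_i\to\Sigma_j$. A state $s\in S_i$ reading $x\in\Sigma_j$ writes $f(s)x$ and stays in the state $s$.
\item Choose any function $f\colon\Sigma_j\to S_i$. A state $s\in S_i$ reading $x\in\Sigma_j$ writes $x$ and moves to the state $f(x)s$.
\end{enumerate}
The resulting automaton is bireversible, and its local actions are $p$--groups.

Irreducible complexes do occur in this family. Let $S_1,S_2,\Sigma_1,\Sigma_2$ be copies of $\mathbb F_p$ and let every $f$ be the identity. Make the second choice when $i=j$ and the first otherwise. Identify the infinite words in $\Sigma_1\Sigma_2\Sigma_1\Sigma_2\cdots$ with $\mathbb F_p[[z]]^2$. The two zero states act on these words by the matrices
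\[\begin{pmatrix}1&0\\ \frac1{1-z}&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&\frac z{1-z}\\ 0&1\end{pmatrix}.\]
Their product has non-constant trace, and hence infinite order.
\end{example}

\begin{remark}
The assumption that $X$ has one vertex is essential only in Lemma~\ref{lem:covolume}. Without it, Theorem~\ref{thm:sylow} joins two lattices only up to conjugacy. This is enough to bound the orders of torsion elements, as in Theorem~\ref{thm:burnside}. It does not produce the normal subgroup used in Proposition~\ref{prop:solvable}.
\end{remark}

Our proof of Theorem~\ref{thm:burnside} needs the same prime on both sides. Suppose the closure of $(Q_1)_v$ is virtually pro-$p$ and the closure of $(Q_2)_w$ is virtually pro-$l$, with $l\ne p$. This happens for the lattices in $PGL_2(\mathbb Q_p)\times PGL_2(\mathbb Q_l)$ considered in \cite[Section~9]{HP20}. A $p$--element of $Q_1$ still lies in a lattice $U$. However, $U$ is now an extension of a $p$--group by a group carrying a pro-$l$ topology, so its open subgroups need not be subnormal. The passage to normalizers in Theorem~\ref{thm:sylow} then breaks down. The following is the first case of Question~\ref{ques:hp} that our method leaves open.

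\begin{ques}
Let $G$ act geometrically on $T_1\times T_2$, and let $p\neq l$ be primes. Suppose the vertex stabilizers of $Q_1$ are $p$--groups and those of $Q_2$ are $l$--groups. Is $G$ reducible?
\end{ques}

\end{document}
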